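# A Short Proof of the Logarithmic Bound for the Bicsi–Budău Bottleneck Tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bicsi and Budău gave a structure for incremental minimum spanning forests that consists of two arrays and one loop, and proved that it takes $O(\log n)$ amortized time per operation. We give a three-paragraph proof of their theorem, for the same algorithm and the same potential. One explicit quantity never increases from one iteration of the loop to the next, and at least half of the iterations divide it by four or more. The proof lowers the bound on the number of iterations per operation from $20.3\log_2 n$ to $8\log_2 n$. It also allows arbitrary vertex weights, which yields the working-set theorem that Bicsi and Budău asked about.

## 1. Introduction

In the incremental minimum spanning forest problem, edges with real costs are inserted into a graph on $n$ vertices. An insertion reports the cost of the edge that leaves the minimum spanning forest. A query asks for the *bottleneck distance* of two vertices: the least possible maximum edge cost on a path between them.

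**Previous results.** Link-cut trees solve the problem in $O(\log n)$ amortized time [4, 5]. So does the AM-tree of Ding, Gu and Sun [2], which stores a parent, a cost and a subtree size for each vertex and enforces a balance rule. Bicsi and Budău [1] obtained the same bound with only a parent and a cost per vertex.

Their structure is a rooted tree. Each operation makes two *accesses*, and each access runs a loop that brings a vertex to the root. Write $\lg=\log_2$, let $s(v)$ be the number of vertices in the subtree of $v$, and let $\Phi=\sum_v\lg s(v)$. Their main theorem [1, Theorem 7] says that an access with $W$ loop iterations satisfies

$$
W+2\,\Delta\Phi\;\le\;3\log_{3/2}n+5\lg n. \tag{1}
$$

Hence $m$ operations take at most $20.3\,m\lg n+2\lg n$ iterations [1, Corollary 8]. To our knowledge, theirs is the only previous proof.

**What is new.** We give a simpler proof of a stronger statement. Give the vertices arbitrary positive weights with total $N$. From now on, the *size* $s(v)$ is the total weight in the subtree of $v$, and $\Phi=\sum_v\lg s(v)$ as before. The weights appear only in the analysis.

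> **Theorem 1.** An access to $x$ with $W$ iterations satisfies
> $$W+\Delta\Phi\;\le\;4\lg\frac{N}{s(x)},$$
> where $s(x)$ is the size of $x$ before the access.

With unit weights, Theorem 1 implies (1):

$$
W+2\Delta\Phi\;\le\;2(W+\Delta\Phi)\;\le\;8\lg n\;\le\;3\log_{3/2}n+5\lg n.
$$

With these weights we also have $\Phi\ge\lg n$ at all times, with equality for the initial tree, which is a star. Only accesses change the shape of the tree, so summing Theorem 1 over $2m$ accesses gives the running time.

> **Corollary 2.** Any sequence of $m$ operations takes at most $8m\lg n$ iterations. Hence each operation takes $O(\log n)$ amortized time.

Section 2 recalls the algorithm and Section 3 proves Theorem 1, using no outside result. Section 4 compares the two proofs, and Section 5 derives the working-set and static optimality theorems. The paper [1] also contains a link-cut interpretation of the structure and a lower bound for an older structure. Those results are independent of (1), and we do not treat them.

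## 2. The algorithm of Bicsi and Budău

The state is a rooted tree $T$ on $V=\{0,\dots,n-1\}$. Each vertex $v$ stores its parent $\mathit{link}[v]$ and the cost $\mathit{cost}[v]$ of the edge to its parent. The root has parent $\mathrm{nil}$ and a sentinel cost $\infty^+$, which is strictly larger than every other cost. Initially $0$ is the root, and every other vertex is a child of $0$ with cost $\infty$.

A vertex $u$ can *move past* its parent $v$ in two ways, by a skip or by a rotation. The operations take vertices $x\ne y$ and a finite cost $c$.

```
skip(u):    v ← link[u];  link[u] ← link[v]
rotate(u):  v ← link[u];  link[u] ← link[v];  link[v] ← u
            swap cost[u] and cost[v]

access(x):
  while link[x] ≠ nil:
    p ← link[x];  g ← link[p]
    if      cost[x] ≤ cost[p]:  rotate(x)               (A)
    else if cost[p] > cost[g]:  skip(p);    skip(x)     (B)
    else if cost[g] ≤ cost[x]:  rotate(p);  skip(x)     (C)
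    else:                       skip(x)                 (D)

Query(x,y):      access(x);  access(y);  return cost[x]
AddEdge(x,y,c):  b ← Query(x,y);  cost[x] ← min(b,c);  return max(b,c)
```

The loop is well defined. In (B)–(D) we have $\mathit{cost}[p]<\mathit{cost}[x]$, so $p$ is not the root. In (B) and (C) we have $\mathit{cost}[g]\le\mathit{cost}[x]$, so $g$ is not the root. Thus the only move past the root is a rotation of $x$, which hands the sentinel to $x$ and ends the loop.

The new parent of $x$ is $g$ in (A) and (D), and the old $\mathit{link}[g]$ in (B) and (C). So the depth of $x$ decreases in every iteration.

## 3. Proof of Theorem 1

Put $s(\mathrm{nil})=N$. During the access to $x$, we follow

$$
P=\prod_{v\in V}s(v)=2^{\Phi},\qquad M=s(x)\cdot s(\mathit{link}[x]),\qquad Q=\frac{P}{M^2}.
$$

**One move.** Let $u$ move past its parent $v$, and call $\rho=s(v)/s(u)>1$ the *ratio* of the move. The pair $(s(u),s(v))=(a,b)$ becomes $(b,b-a)$ under a rotation and $(a,b-a)$ under a skip. No other size changes. So a rotation multiplies $P$ by $\rho-1$. A skip multiplies $P$ by $(\rho-1)/\rho$, which is less than both $\rho-1$ and $1$.

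**One iteration.** Neither factor of $M$ decreases, because $x$ loses no descendants, and its new parent is $\mathrm{nil}$ or a vertex that was above $p$ and has kept its size. In (A), (B) and (C), let $\rho$ be the ratio of the first move. The second move, if any, is a skip, so $P$ is multiplied by at most $\rho-1$. Meanwhile $M$ is multiplied by at least $\rho$. Indeed, in terms of the tree before the iteration, (A) raises the first factor of $M$ from $s(x)$ to $s(p)$, while (B) and (C) raise the second from $s(p)$ to $s(\mathit{link}[g])>s(g)$. Hence $Q$ is multiplied by at most

$$
\frac{\rho-1}{\rho^2}\;\le\;\frac14, \tag{2}
$$

where the inequality is $(\rho-2)^2\ge0$.

**The whole access.** An iteration (D) is a single skip, so it does not increase $Q$. It leaves $x$ as a child of $g$ with $\mathit{cost}[x]<\mathit{cost}[g]$, so it is followed by an iteration (A). Thus (2) applies to at least $W/2$ iterations, and $\Delta\lg Q\le-W$. Since $M$ is at least $s(x)^2$ at the start and equals $N^2$ at the end,

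$$
W+\Delta\Phi\;=\;W+\Delta\lg Q+2\,\Delta\lg M\;\le\;2\,\Delta\lg M\;\le\;4\lg\frac{N}{s(x)}.\qquad\blacksquare
$$

*Remark.* Since $(\rho-1)^2/\rho^3\le(\rho-1)/\rho^2$, the same proof works with $Q=P^2/M^3$. It then gives $W+2\Delta\Phi\le6\lg(N/s(x))$. So the right side of (1), which is about $10.13\lg n$, can be replaced by $6\lg n$.

## 4. Comparison and credit

The proof in [1, Section 4] has three components that are no longer needed.

1. **A classification of moves.** It calls a move heavy or light, with threshold $2/3$ for rotations and $1/2$ for skips. It then treats six subcases, heavy and light in each of (A), (B) and (C). Inequality (2) covers all six, and it does not matter which move $p$ makes.
2. **An invariant about the original root path.** It shows by induction that the ancestors of $x$ keep their original pointers and sizes, and deduces that different iterations use disjoint pairs of path vertices. Our proof compares only the trees just before and just after one iteration.
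3. **Five estimates over the whole access.** It bounds three counts of light moves and two sums of potential increases. Our proof needs only the first and last values of $M$.

We keep two observations from [1], both reproved above: the effect of a move on sizes, and the fact that (D) is followed by (A). The potential $\Phi$ is that of Sleator and Tarjan [5], and it was applied to this problem in [2] and [1]. Inequality (2) is the arithmetic–geometric mean step familiar from the analyses of splaying [5] and path reversal [3].

The new ingredient is $M$. In a splay tree, each step is paid for by the growth of $s(x)$. That argument fails here: (B) and (C) leave $s(x)$ unchanged, and a single iteration (C) can raise $\Phi$ by $\lg n-O(1)$, as when $x,p,g$ have sizes $1,2,n-1$. In these iterations the size of the *current parent* of $x$ grows instead. The product of the two sizes therefore measures progress in all three cases.

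## 5. Working set and static optimality

Bicsi and Budău ask whether their structure satisfies analogues of the splay-tree theorems, such as sequential access or working set [1, Section 9]. Theorem 1 settles the working-set question, by the weight choices of Sleator and Tarjan [5]. We do not address sequential access.

Consider any $m$ insertions and queries, starting from the initial tree. Let $x_1,\dots,x_{2m}$ be the accessed vertices, and let $x_0=0$ be the initial root.

For $j\ge1$, let $k_j$ be the number of distinct vertices among $x_i,\dots,x_j$, where $i<j$ is the last index with $x_i=x_j$, or $i=0$ if there is none. Let $f(v)$ be the number of occurrences of $v$ in $x_0,\dots,x_{2m}$.

> **Corollary 3.** The total number of iterations is at most each of
> $$\sum_{j=1}^{2m}(4+8\lg k_j)\qquad\text{and}\qquad 4\sum_{j=0}^{2m}\lg\frac{2m+1}{f(x_j)}.$$

*Proof.* For weights $w$, every tree with root $r$ satisfies

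$$
\Phi\;\ge\;\lg N+\sum_{v\ne r}\lg w(v), \tag{3}
$$

with equality for a star.

For the first bound, list the vertices in order of first occurrence in $x_0,\dots,x_{2m}$, with the remaining vertices last. After each access, move the accessed vertex to the front. Give the $k$-th vertex of the current list weight $1/k^2$, so that $N$ is a constant less than $2$.

Just before access $j$, the vertex $x_j$ is in position $k_j$. Theorem 1 therefore gives $W+\Delta\Phi\le4\lg(2k_j^2)=4+8\lg k_j$. Moving $x_j$ to the front afterwards raises no weight except that of the root, whose size remains $N$, so it does not increase $\Phi$. The root is first in the list both initially and finally, so by (3) the final potential is at least the initial one. Summing over $j$ gives the bound.

For the second bound, fix any positive weights $w$. By (3), the initial potential exceeds the final one by at most $\lg(w(x_{2m})/w(x_0))\le4\lg(N/w(x_0))$. By Theorem 1, the number of iterations is then at most $4\sum_{j=0}^{2m}\lg(N/w(x_j))$. Take $w(v)=f(v)+\varepsilon$ and let $\varepsilon\to0$. $\blacksquare$

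## Appendix: the answers are correct

Theorem 1 does not depend on this appendix. For completeness we restate the correctness argument of [1], which rests on a transformation of Song et al. [6], also used in [2].

Let $G$ be the graph of inserted edges. The invariant is that, for every real $t$, the edges of cost at most $t$ form the same connected components in $T$ as in $G$. It holds initially.

Let $u$ have parent $v$ and grandparent $z$.

- A rotation of $u$ with $\mathit{cost}[u]\le\mathit{cost}[v]$ keeps the edge $uv$ and replaces $vz$ by an edge $uz$ of the same cost.
- A skip of $u$ with $\mathit{cost}[v]\le\mathit{cost}[u]$ keeps the edge $vz$ and replaces $uv$ by an edge $uz$ of the same cost.

In both cases, one end of an edge slides along an edge that is no more expensive, which preserves the invariant. A rotation past the root changes no edge.

The tests in the loop guarantee the required cost inequality for the first move of each iteration. At the second move, the cost of $p$ is the old $\mathit{cost}[p]$ in (B) and the old $\mathit{cost}[g]$ in (C). In either case it is at most $\mathit{cost}[x]$. Hence accesses preserve the invariant.

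After `access(x)`, the root is $x$. During `access(y)`, the only move past the root is the final rotation of $y$, so $x$ ends as a child of $y$. By the invariant, $b=\mathit{cost}[x]$ is then the bottleneck distance of $x$ and $y$ in $G$, or $\infty$ if they are disconnected. So `Query` is correct.

`AddEdge` amounts to adding an edge $xy$ of cost $c$ to both $G$ and $T$, and then deleting from $T$ the more expensive of its two parallel edges $xy$. Both steps preserve the invariant. If $b$ is finite, the cycle property shows that the edge discarded from the minimum spanning forest, possibly the new edge itself, has cost $\max(b,c)$. Otherwise no edge leaves, and $\infty$ is returned.
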